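\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremAA*}{Theorem A$^\prime$}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}

\title{Barycenters and K-stability of Fano threefolds in the family 2.12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over the field of complex numbers.}

\begin{document}

\begin{abstract}
Cheltsov, Li, Ma'u and Pinardin located the possible destabilizing centers on the blow up of $\mathbb{P}^3$
along a non-hyperelliptic sextic of genus three. We give a short proof of their theorem.
With two more lemmas, we show that all these threefolds are K-stable.
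\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

Let $X$ be a smooth Fano threefold in the Mori--Mukai family No.~2.12. Then $(-K_X)^3=20$,
and the two extremal contractions of $X$ form a diagram
$$
\xymatrix{
&X\ar[dl]_{\pi}\ar[dr]^{\pi'}\\
\mathbb{P}^3\ar@{-->}[rr] && \mathbb{P}^3}
$$
in which $\pi$ and $\pi'$ blow up smooth curves $C_6$ and $C_6'$ of degree $6$ and genus $3$; see \cite{MoriMukai,Book}.
Write $E$ and $E'$ for their exceptional surfaces, and $H$ and $H'$ for the pull backs of a plane. We have
\begin{equation}
\label{equation:classes}
-K_X\sim H+H',\qquad E\sim 3H-H',\qquad E'\sim 3H'-H.
\end{equation}

For a prime divisor $\FF$ over $X$ with log discrepancy $A_X(\FF)$, put
$$
S_X(\FF)=\frac{1}{20}\int_0^\infty\vol(-K_X-u\FF)\,du,\qquad \beta(\FF)=A_X(\FF)-S_X(\FF).
$$
By the criterion of Fujita and Li \cite{Fujita2019,Li}, the threefold $X$ is K-stable if $\beta(\FF)$ is always positive.
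K-stability of a general $X$ was established in \cite[\S~5.4]{Book}.
For an arbitrary $X$, Cheltsov, Li, Ma'u and Pinardin proved the following.

\begin{theoremA*}[{\cite[Theorem A]{CLMP}}]
If a prime divisor $\FF$ over $X$ satisfies $\beta(\FF)\leqslant 0$, then its center on $X$ is a point of $E\cap E'$.
\end{theoremA*}

They deduced that $X$ is K-stable when $\mathrm{Aut}(\mathbb{P}^3,C_6)$ is not cyclic, or when $X$ has no points over some field of definition.
Their paper also classifies the finite groups acting on these threefolds, which is an independent question that we do not discuss.

The proof in \cite{CLMP}, the only one we know of, applies the Abban--Zhuang method \cite{AbbanZhuang}.
Surfaces in $X$ are excluded by \cite{Fujita2016}, and curves in $E$ by an estimate that depends on the invariant of the ruled surface $E$.
The other centers require Zariski decompositions in two parameters on a blown up cubic surface,
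followed by double integrals for each type of tangent section and each position of a point on the exceptional curve.

Our proof of Theorem~A is given in Section~\ref{section:A}, and it uses no Zariski decompositions.
For a point outside $E$, the barycenter of a single Okounkov body controls all divisors whose center contains that point.
We do not have to find this body. The areas of its slices and one Seshadri constant bound the barycenter by an integral in one variable.
The same applies to points outside $E'$. Curves in $E\cap E'$ are excluded by adding two intersection numbers.

The proof yields the uniform bound $S_X(\FF)\leqslant\frac{15}{16}A_X(\FF)$ whenever the center of $\FF$ is not a point of $E\cap E'$.
In Section~\ref{section:AA}, which is not needed for Theorem~A, we combine this margin with Nadel vanishing to exclude these points as well.
This confirms an expectation stated in \cite{CLMP}.

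\begin{theoremAA*}
All smooth Fano threefolds in the family No.~2.12 are K-stable.
\end{theoremAA*}

The general tools come from earlier work.
Lemma~\ref{lemma:barycenter} is a variant of the Abban--Zhuang estimate, which Fujita expressed through barycenters of Okounkov bodies in \cite{Fujita2023}.
We prove it by passing to initial monomials, as in \cite{dFEM}.
Lemma~\ref{lemma:convex}, and the idea of applying it to a Seshadri constant, are due to Abban and Zhuang \cite[\S~3]{AbbanZhuangSeshadri}.
Cutting $X$ by a general plane through the given point is taken from \cite{CLMP}, but we use no result of that paper.
Lemma~\ref{lemma:Nadel} is modelled on arguments with multiplier ideals and basis type divisors in \cite{StibitzZhuang,Zhuang}.

\section{The proof of Theorem A}
\label{section:A}

Let $\ell$ be a fiber of $E\to C_6$. Since $H\cdot\ell=0$ and $E\cdot\ell=-1$, we get $H'\cdot\ell=1$ and $E'\cdot\ell=3$ from \eqref{equation:classes}.
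In particular $\pi'(\ell)$ is a line, so that $\ell\not\subset E'$.
The symmetric statements hold for a fiber $\ell'$ of $E'\to C_6'$.

Fix a point $P\in X$. Take a general plane $\Pi\subset\mathbb{P}^3$ through $\pi(P)$, and put $S=\pi^*\Pi$ and $h=H|_S$.

\begin{lemma}
\label{lemma:cubic}
The surface $S$ is a smooth cubic surface, and $-K_S\sim H'|_S$. If $P\notin E$, then no line of $S$ passes through $P$.
\end{lemma}

\begin{proof}
The planes through $\pi(P)$ form a net, and any two of them meet in a line through $\pi(P)$. Counting dimensions, we obtain:
\begin{itemize}
\item[$(*)$] if a family of irreducible curves in $\mathbb{P}^3$ has dimension at most one, and only finitely many of its members are lines through $\pi(P)$,
then $\Pi$ contains none of its members.
\end{itemize}
Since $\Pi$ is transversal to $C_6$, the surface $S$ is the blow up of $\Pi$ at six points, and $-K_S\sim H'|_S$ by adjunction.
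The curves contracted by $\pi'$ are the fibers $\ell'$.
Their images under $\pi$ satisfy the assumptions of $(*)$, because $\pi^{-1}(\pi(P))\cap E'$ is finite.
So $\pi'|_S$ is finite and $-K_S$ is ample.

Now let $P\notin E$. A line $\Gamma$ on the cubic surface $S$ has $H'\cdot\Gamma=1$ and $H\cdot\Gamma\leqslant 2$.
Consider all irreducible curves $\Gamma\subset X$ through $P$ with these two properties. It suffices to check that $(*)$ applies to the curves $\pi(\Gamma)$.

The morphism $\pi'$ maps $\Gamma$ isomorphically onto a line through $\pi'(P)$, and this line determines~$\Gamma$.
If $P\notin E'$, the line joins $\pi'(P)$ to a point of $C_6'$, since $E'\cdot\Gamma=3-H\cdot\Gamma>0$.
If $P\in E'$, its direction lies in the two-dimensional image of $d_P\pi'$.
In both cases, the curves $\Gamma$ depend on at most one parameter.

If $\pi(\Gamma)$ is a line, then $E\cdot\Gamma=2$, so it is a secant or a tangent of $C_6$.
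Suppose that there are infinitely many such lines. Then the projection from $\pi(P)$ is not birational on $C_6$,
so $C_6$ lies on a possibly reducible cubic cone with vertex $\pi(P)$.
This gives a member of $|3H-E|=|H'|$ of multiplicity $3$ at $P$.
But the pull back of a plane under the blow up of a smooth curve has multiplicity at most $2$ at every point.
\end{proof}

Choose local coordinates $x_1,x_2,x_3$ at $P$ with $S=\{x_1=0\}$. We order the monomials $x_1^{a_1}x_2^{a_2}x_3^{a_3}$ by comparing lexicographically either the triples
$$
\text{(I)}\quad (a_1,a_2+a_3,a_2)\qquad\text{or the triples}\qquad\text{(II)}\quad (a_1,a_2,a_3).
$$
Only (I) is needed for Theorem~A.
For $0\ne f\in\mathcal{O}_{X,P}$, let $\nu(f)=(a_1,a_2,a_3)$ be the exponent of the smallest monomial in the Taylor series of $f$.
Since $\nu(fg)=\nu(f)+\nu(g)$, local equations define $\nu(D)$ for every effective $\mathbb{Q}$-divisor $D$.
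The coordinates $x_2,x_3$ define $\nu_S$ on $S$ in the same way, and $\nu(D)=(0,\nu_S(D|_S))$ if $S\not\subset\mathrm{Supp}(D)$.

The Okounkov body $\Delta(L)$ of an ample $\mathbb{Q}$-divisor $L$ on $X$ is the closure of the set of points $\nu(D)$ with $0\leqslant D\sim_{\mathbb{Q}}L$, and similarly on $S$.
It is compact and convex, and its volume is $L^3/6$ on $X$ and $L^2/2$ on $S$ \cite[Theorem~A]{LM}.
Indeed, (II) gives the valuation of a flag, and (I) gives the valuation of a flag on the blow up of $P$, up to a unimodular change of coordinates.
Put $\Delta=\Delta(-K_X)$, so that $\vol(\Delta)=\frac{10}{3}$.
Let $\xi_1,\xi_2,\xi_3$ be the coordinates on $\mathbb{R}^3$, and let $(b_1,b_2,b_3)$ be the barycenter of $\Delta$.

Following \cite{FujitaOdaka}, an $m$-basis type divisor is a divisor $\frac{1}{mN}\sum_{i=1}^N\{s_i=0\}$, where $s_1,\ldots,s_N$ is a basis of $H^0(X,-mK_X)$.
Let $S_m(\FF)$ be the maximum of $\ord_\FF$ on such divisors. Then $S_m(\FF)\to S_X(\FF)$ as $m\to\infty$ \cite[\S\S~2--3]{BlumJonsson}.

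\begin{lemma}[{cf. \cite{AbbanZhuang,Fujita2023}}]
\label{lemma:barycenter}
Put $\mu=\max\{b_1,b_2,b_3\}$. If the center of $\FF$ contains $P$, then
$$
S_X(\FF)+(\mu-b_1)\,\ord_\FF(x_1)\leqslant\mu A_X(\FF).
$$
In particular, $S_X(\FF)\leqslant\mu A_X(\FF)$.
\end{lemma}

\begin{proof}
Take a basis $s_1,\ldots,s_N$ that realizes $S_m(\FF)$.
If $\nu(s_i)=\nu(s_j)$ and $\ord_\FF(s_i)\leqslant\ord_\FF(s_j)$ for some $i\ne j$,
then subtracting a multiple of $s_j$ from $s_i$ increases $\nu(s_i)$ and does not decrease $\ord_\FF(s_i)$.
The points $\frac1m\nu(s_i)$ lie in the finite set $\Delta\cap\frac1m\mathbb{Z}^3$, so after finitely many such steps they are distinct.
Both $N$ and the size of this set are $m^3\vol(\Delta)+o(m^3)$.
Thus, if $f$ is a local equation of $s_1\cdots s_N$ and $\nu(f)=(a_1,a_2,a_3)$, then $\frac{a_i}{mN}\to b_i$ as $m\to\infty$.

Put $k=\max\{a_1,a_2,a_3\}$ and $g=x_1^{k-a_1}f$.
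Give the variables the weights $(q^2,q+1,q)$ in case (I) and $(q^2,q,1)$ in case (II), where $q\gg0$.
Then $x_1^kx_2^{a_2}x_3^{a_3}$ is the only monomial of lowest weight in $g$, so rescaling the variables degenerates $g$ to it.
This monomial has log canonical threshold $\frac1k$.
Log canonical thresholds are lower semicontinuous in families \cite{DemaillyKollar}, so the threshold of $g$ at $P$ is at least $\frac1k$. Hence
$$
mN\,S_m(\FF)+(k-a_1)\,\ord_\FF(x_1)=\ord_\FF(g)\leqslant kA_X(\FF).
$$
Divide by $mN$ and let $m\to\infty$.
\end{proof}

To estimate the barycenter, we slice $\Delta$. For $t\in[0,1)$, put
$$
L_t=-K_S+th,\qquad \Delta_t=\Delta\cap\{\xi_1=1-t\},\qquad M_i(t)=\int_{\Delta_t}\xi_i\,d\xi_2\,d\xi_3.
$$
Note that $L_t^2=t^2+6t+3$. Write $\nu_S(E'|_S)=(r_2,r_3)$.

\begin{lemma}
\label{lemma:slices}
For rational $t\in[0,1)$, one has $\Delta_t=\Delta(L_t)$. Furthermore, $b_1=\frac{53}{120}$ and
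\begin{equation}
\label{equation:barycenter}
b_i=\frac{3}{10}\int_0^1M_i(t)\,dt+\frac{M_i(0)}{40}+\frac{r_i}{240}\qquad\text{for } i=2,3.
\end{equation}
\end{lemma}

\begin{proof}
For sufficiently divisible $m$, we have $m(tH+H')-S\sim K_X+mtH+(m+1)H'$.
By Kawamata--Viehweg vanishing, every section of $mL_t$ extends to a section of $m(tH+H')$.
As $-K_X\sim_{\mathbb{Q}}(1-t)S+(tH+H')$, this gives $\Delta_t\supset\Delta(L_t)$.
Also $-K_X\sim_{\mathbb{Q}}\frac43S+\frac13E'$, so $\Delta$ contains the pyramid with base $\{1\}\times\Delta(L_0)$ and apex $\frac13(4,r_2,r_3)$.
This pyramid has volume $\frac16$. The area of $\Delta_t$ is continuous in $t$, and
$$
\int_0^1\frac{t^2+6t+3}{2}\,dt+\frac16=\frac{10}{3}=\vol(\Delta).
$$
So the inclusions $\Delta_t\supset\Delta(L_t)$ are equalities, and the pyramid is all of $\Delta\cap\{\xi_1\geqslant1\}$.

The barycenter of a pyramid lies a quarter of the way from the barycenter of its base to its apex.
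Hence the integral of $\xi_i$ over our pyramid is $\frac{M_i(0)}{12}+\frac{r_i}{72}$ for $i=2,3$, which gives \eqref{equation:barycenter}.
Likewise, the integral of $\xi_1$ is $\frac{13}{72}$ over the pyramid and $\frac12\int_0^1(1-t)L_t^2\,dt=\frac{31}{24}$ over the rest of $\Delta$, which gives $b_1$.
\end{proof}

Among convex figures with a given base and a given area, a triangle has the highest barycenter:

\begin{lemma}[{\cite[Lemma~3.4]{AbbanZhuangSeshadri}}]
\label{lemma:convex}
Let $K$ be a compact convex set of area $a>0$ in a half-plane $\{\xi\geqslant0\}$, where $\xi$ is one of the two coordinates.
If $K$ contains a segment of length $\varepsilon>0$ of the line $\{\xi=0\}$, then $\int_K\xi\leqslant\frac{2a^2}{3\varepsilon}$.
\end{lemma}

\begin{proof}
Let $\phi(s)$ be the length of $K\cap\{\xi=s\}$, and let $\rho=\max_K\xi$. Put $d=\frac{2a}{\varepsilon}$ and $\psi(s)=\varepsilon(1-\frac sd)$.
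Since $K$ contains a triangle of area $\frac{\varepsilon\rho}{2}$, we have $\rho\leqslant d$.
The function $\phi-\psi$ is non-negative at $0$, concave on $[0,\rho]$ and non-positive on $(\rho,d]$.
So it is non-negative before some $s_0$ and non-positive after it. Its integral over $[0,d]$ is zero. Therefore
\[
\int_K\xi-\frac{2a^2}{3\varepsilon}=\int_0^ds(\phi-\psi)\,ds=\int_0^d(s-s_0)(\phi-\psi)\,ds\leqslant0.\qedhere
\]
\end{proof}

From now on, $\FF$ is a prime divisor over $X$ with center $Z$.

\begin{lemma}
\label{lemma:outside}
If $Z\not\subset E\cap E'$, then $S_X(\FF)\leqslant\frac{15}{16}A_X(\FF)$.
\end{lemma}

\begin{proof}
By symmetry, we may take $P\in Z\setminus E$. We use the order (I).
Let $T\in|-K_S|$ be the tangent plane section of the cubic surface $S$ at $P$.
By Lemma~\ref{lemma:cubic}, it is irreducible and has multiplicity $2$ at $P$. We have $L_t\cdot T=3(1+t)$.
Since $\pi$ is an isomorphism near $P$, any other irreducible curve $C\subset S$ satisfies
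$$
L_t\cdot C=T\cdot C+t\,h\cdot C\geqslant(2+t)\,\mult_P(C)\geqslant\tfrac32(1+t)\,\mult_P(C).
$$
So the Seshadri constant of $L_t$ at $P$ is $\varepsilon=\frac32(1+t)$.

For rational $t$, this means that the sections of $mL_t$ generate all jets at $P$ of order $m\varepsilon-o(m)$ \cite[Theorem~5.1.17]{Lazarsfeld}.
As $\nu_S$ compares degrees first, the slice $\Delta_t=\Delta(L_t)$ contains $(0,0)$, $(\varepsilon,0)$ and $(0,\varepsilon)$.
Its area is $\frac12L_t^2$, so Lemma~\ref{lemma:convex} gives
$$
M_i(t)\leqslant\frac{(t^2+6t+3)^2}{9(1+t)}\qquad\text{for } i=2,3.
$$
By continuity, this holds for all $t\in[0,1)$.
If $P\in E'$, the general surface $S$ is transversal to $E'$ at $P$, so $r_i\leqslant1$ in any case. Now \eqref{equation:barycenter} gives
$$
b_i\leqslant\frac1{30}\int_0^1\frac{(t^2+6t+3)^2}{1+t}\,dt+\frac1{40}+\frac1{240}=\frac{607}{720}+\frac{2\ln2}{15}<\frac{15}{16}
$$
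for $i=2,3$. Since $b_1=\frac{53}{120}$, the assertion follows from Lemma~\ref{lemma:barycenter}.
\end{proof}

\begin{lemma}
\label{lemma:curve}
If $Z$ is a curve in $E\cap E'$, then $S_X(\FF)\leqslant\frac34A_X(\FF)$.
\end{lemma}

\begin{proof}
Write an effective $\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}-K_X$ as $cE+c'E'+\Omega$, where neither $E$ nor $E'$ is a component of $\Omega$.
No fiber of $E$ or $E'$ lies in $E\cap E'$, so $Z$ meets general fibers $\ell$ and $\ell'$. Hence
$$
\mult_Z(\Omega)\leqslant\Omega\cdot\ell=1+c-3c',\qquad \mult_Z(\Omega)\leqslant\Omega\cdot\ell'=1+c'-3c.
$$
Adding these, we get $\mult_Z(D)=c+c'+\mult_Z(\Omega)\leqslant1$.
Thus $(X,D)$ is log canonical at a general point of $Z$, and $\ord_\FF(D)\leqslant A_X(\FF)$.
It remains to use the inequality $S_X(\FF)\leqslant\frac34\sup_D\ord_\FF(D)$, which holds on every Fano threefold \cite[Proposition~2.1]{FujitaPlt}.
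\end{proof}

Lemmas~\ref{lemma:outside} and \ref{lemma:curve} prove Theorem~A in the following stronger form.

\begin{corollary}
\label{corollary:A}
Unless $Z$ is a point of $E\cap E'$, one has $\beta(\FF)\geqslant\frac1{16}A_X(\FF)>0$.
\end{corollary}

\section{The proof of Theorem A$^\prime$}
\label{section:AA}

We keep the notation of Section~\ref{section:A}. By Theorem~A, we only have to treat a prime divisor $\FF$ whose center is a point $P\in E$.
The fiber $\ell$ of $E\to C_6$ through $P$ is a line on the cubic surface $S$.
Choose the coordinates so that $\ell=\{x_1=x_2=0\}$, and use the order (II).
We will prove two inequalities. If $\beta(\FF)\leqslant 0$, they give incompatible bounds for $\ord_\FF(x_1)$.

\begin{lemma}
\label{lemma:line}
One has $960\,S_X(\FF)+553\,\ord_\FF(x_1)\leqslant977\,A_X(\FF)$.
\end{lemma}

\begin{proof}
Let $t\in[0,1)$ be rational. By \cite[Theorem~6.4]{LM}, the body $\Delta(L_t)$ is the closure of a union of segments,
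one in the line $\{\xi_2=v\}$ for each $v\geqslant 0$ such that $L_t-v\ell$ is big.
If $P_v+N_v$ is the Zariski decomposition of $L_t-v\ell$, this segment starts at $\xi_3=\ord_P(N_v|_\ell)$ and has length $P_v\cdot\ell$.

The classes $Q_1=-K_S-\ell$ and $Q_2=h-\ell$ define conic bundles on $S$, and $L_t-(1+t)\ell=Q_1+tQ_2$ is nef.
So for $v\leqslant1+t$ the segment is $[0,1+v]$.
Let $R$ be the sum of the strict transforms of the lines joining $\pi(P)$ to the other five points of $\Pi\cap C_6$.
These are disjoint $(-1)$-curves orthogonal to $Q_1$ and $Q_2$, each of them meets $\ell$ transversally, and $\ell+R\sim Q_1+2Q_2$.
Thus, for $0\leqslant w\leqslant\frac t2$, we have the Zariski decomposition
$$
L_t-(1+t+w)\ell\equiv\big((1-w)Q_1+(t-2w)Q_2\big)+wR,
$$
and the volume vanishes at $w=\frac t2$. So for $v=1+t+w$ the segment has length $2+t-4w$ and starts at $0$ or at $w$. This gives
\begin{align*}
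M_2(t)&=\int_0^{1+t}v(1+v)\,dv+\int_0^{t/2}(1+t+w)(2+t-4w)\,dw=\tfrac56+3t+\tfrac{11}{4}t^2+\tfrac{7}{24}t^3,\\
M_3(t)&\leqslant\int_0^{1+t}\frac{(1+v)^2}{2}\,dv+\int_0^{t/2}\frac{2+t-2w}{2}(2+t-4w)\,dw=\tfrac76+3t+\tfrac54t^2+\tfrac5{24}t^3.
\end{align*}
Since $\ell\not\subset E'$ and $E'\cdot\ell=3$, we have $r_2=0$ and $r_3\leqslant3$.
By Lemma~\ref{lemma:slices}, we get $b_1=\frac{424}{960}$, $b_2=\frac{977}{960}$ and $b_3\leqslant\frac{943}{960}$.
Now apply Lemma~\ref{lemma:barycenter}.
\end{proof}

\begin{lemma}
\label{lemma:Nadel}
One has $\frac{16}{15}S_X(\FF)\leqslant A_X(\FF)+\ord_\FF(x_1)$.
\end{lemma}

\begin{proof}
Let $B\in|-K_X|$ be a smooth surface that does not contain $P$. Then $S_X(B)=\frac14$.
Any two filtrations of a finite-dimensional vector space have a common adapted basis \cite[Lemma~3.1]{AbbanZhuang}.
So there is an $m$-basis type divisor $D_m$ with $\ord_\FF(D_m)=S_m(\FF)$ and $\ord_B(D_m)=S_m(B)$.
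Fix a positive rational number $c<\frac{16}{15}$, take $m\gg0$, and put
$$
\Omega=c\big(D_m-\tfrac15B\big).
$$
Then $\Omega$ is effective, $-K_X-\Omega$ is ample, and $\ord_\FF(\Omega)=cS_m(\FF)$.

For each $\eta>0$ and all large $m$, the inequality $S_m(\GG)\leqslant(1+\eta)S_X(\GG)$ holds simultaneously
for all prime divisors $\GG$ over $X$ \cite[Corollary~2.10]{BlumJonsson}.
Take $\eta$ with $c(1+\eta)<\frac{16}{15}$. If the center of $\GG$ is not a point, then Corollary~\ref{corollary:A} gives
$$
\ord_\GG(\Omega)\leqslant c(1+\eta)S_X(\GG)<A_X(\GG).
$$
So the multiplier ideal $\mathcal{J}$ of $\Omega$ defines a finite subscheme of $X$.
By Nadel vanishing \cite[Theorem~9.4.8]{Lazarsfeld}, we have $H^1(X,\mathcal{J})=0$,
so the length of this subscheme is at most $h^0(\mathcal{O}_X)=1$.
Hence $x_1\in\mathcal{J}_P$. By the definition of the multiplier ideal, this implies
$$
A_X(\FF)+\ord_\FF(x_1)>\ord_\FF(\Omega)=cS_m(\FF).
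$$
Let $m\to\infty$, and then let $c\to\frac{16}{15}$.
\end{proof}

\begin{proof}[Proof of Theorem~A$^\prime$]
Suppose that $S_X(\FF)\geqslant A_X(\FF)$. Then Lemmas~\ref{lemma:Nadel} and \ref{lemma:line} give
$$
\frac1{15}\leqslant\frac{\ord_\FF(x_1)}{A_X(\FF)}\leqslant\frac{17}{553},
$$
which is false. Thus $\beta$ is positive on all prime divisors over $X$, and $X$ is K-stable by \cite{Fujita2019,Li}.
\end{proof}

\end{document}
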